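# On the validity and sharpness of the Melnikov method for fractional-order systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Melnikov function of a fractional-order oscillator is routinely used to predict chaos, and Li, Shen, Li, Dong and Hong obtained it in closed form for a Duffing–Rayleigh system. The theorem behind this prediction, however, concerns ordinary differential equations and does not cover power-law memory. This paper first proves a Melnikov theorem for every non-integer order $0<q<2$. Simple zeros produce a locally unique solution for each admissible sequence of homoclinic or heteroclinic passages, and hence a horseshoe. The same Melnikov function also governs the Caputo problem with a finite lower terminal. The threshold for a horseshoe in the separatrix layer of a symmetric oscillator is then determined, with matching upper and lower bounds. It equals the Melnikov value minus an explicit multiple of $(\ln 1/\varepsilon)^{-q}$ for a heteroclinic cycle, or of $(\ln 1/\varepsilon)^{-q-2}$ for a homoclinic figure-eight. The coefficient is computed in all cases and is always positive for the figure-eight with a nonzero fractional term. Long memory can therefore sustain chaos when the Melnikov function has no zero.

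**Keywords:** Melnikov method; Fractional-order systems; Horseshoe chaos; Chaos threshold; Power-law memory.

## 1 Introduction

The homoclinic tangle discovered by Poincaré [1] became accessible to calculation through the work of Melnikov [2], and Holmes [3] used that calculation to locate chaos in the Duffing oscillator. For ordinary differential equations the method rests on a theorem: a simple zero of one integral yields a transverse homoclinic orbit, and this orbit yields a Bernoulli shift [4].

Fractional derivatives entered mechanics by a different route, as models of materials whose stress depends on their entire past [5]. Since 2015, Melnikov integrals have been evaluated for many oscillators containing such elements [6–8]. Li et al. [8] observed that the lower terminal of the derivative must be $-\infty$ in these integrals. They then derived a closed-form criterion for the softening Duffing–Rayleigh system of order $1<q<2$.

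Two questions are left open by this work. The first is whether a simple zero actually implies chaos in the fractional equation. The second is whether the amplitude at which zeros appear is the amplitude at which that chaos appears. Theorem 1 below answers the first question affirmatively. Theorem 2 answers the second by giving the threshold in the separatrix layer as

$$F=F_{\mathrm{Melnikov}}-\frac{\kappa}{b}\,\ell^{-p}+O(\ell^{-p-1}\ln\ell),\qquad \ell=\frac1\lambda\ln\frac1\varepsilon .$$

Here $\lambda$ is the saddle exponent, $b>0$ and $\kappa\ge0$ are explicit, and $p=q$ or $q+2$. When $\kappa>0$, the correction exceeds every positive power of the perturbation size $\varepsilon$.

Section 2 reviews the existing criteria and proves the Melnikov theorem. Section 3 derives the threshold and evaluates it for both Duffing–Rayleigh systems. Section 4 concludes. The reduction used in both proofs is given in Appendix A, and the required properties of fractional derivatives in Appendix B.

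## 2 Review and reformulation of the problem

The system considered is

$$\ddot x+V'(x)=\varepsilon G(x),\qquad G(x)(t)=g\big(t,x(t),\dot x(t),D^qx(t)\big), \tag{1}$$

where $V$ and $g$ are smooth, $g$ is $T$-periodic in $t$, and $q\in(0,2)\setminus\{1\}$. With $n=\lceil q\rceil$, the Caputo derivative is

$$D_a^qx(t)=\frac1{\Gamma(n-q)}\int_a^t(t-s)^{n-q-1}x^{(n)}(s)\,ds,\qquad D^q=D^q_{-\infty}. \tag{2}$$

### 2.1 A short review of existing criteria

According to the survey in [8], earlier studies either integrate the fractional term numerically, as in [6], or replace it by equivalent damping and stiffness. An example of the second approach is [7]. The calculation in [8] is exact, and it is checked against numerical integration of the same Melnikov function. In all three approaches, the step from this function to chaos is borrowed from ordinary differential equations.

That step requires a new proof. The state of Eq. (1) is a whole history. Moreover, with linear fractional damping, the characteristic function at a saddle is $s^2-\lambda^2+\varepsilon\gamma s^q$. It has a branch point on the imaginary axis, so the spectral gap used in the homoclinic theory of semiflows [9] is absent.

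The closest rigorous result known to the author is that of Dipierro, Patrizi and Valdinoci [10]. They construct chaotic orbits variationally for symmetric operators such as the fractional Laplacian. Equation (1) is causal and dissipative, and has no such variational structure.

The method used here is a Lyapunov–Schmidt reduction with infinitely many transitions, in the tradition of Palmer [4], Angenent [11] and Lin [12]. Related reductions for the fractional Laplacian appear in [13]. The additional task is to control, and then optimize, the algebraic interaction between transitions.

### 2.2 Reformulation and the Melnikov theorem

Let $C_b^k$ be the space of $C^k$ functions on $\mathbb R$ with finite norm $\|x\|_k=\max_{i\le k}\sup|x^{(i)}|$. Sequences carry the supremum norm, and $\langle f,h\rangle=\int_{\mathbb R}fh\,dt$. Unless stated otherwise, a *solution* belongs to $C_b^2$.

A solution is determined by its history (Appendix B), so the shift $Sx=x(\cdot+T)$ is the period map. Give the set of solutions the topology of $C^2$ convergence on compact intervals. A **horseshoe** is a compact set of solutions on which some power of $S$ is topologically conjugate to the full shift on $\{0,1\}^{\mathbb Z}$.

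Let $H=\frac12\dot x^2+V(x)$. Fix a finite set $\mathcal U$ of separatrices of the unperturbed equation. Each $u\in\mathcal U$ is a nonconstant solution whose limits $u(\pm\infty)$ are nondegenerate maxima of $V$, called saddles, on the level $V=0$. Choose its time origin so that $\dot u(0)\neq0$. Let $\lambda$ be the least value of $\sqrt{-V''}$ at these saddles, and put $\ell=\lambda^{-1}\ln(1/\varepsilon)$. The Melnikov function, with the terminal proposed in [8], is

$$M_u(\tau)=\int_{\mathbb R}\dot u(t)\,g\big(t+\tau,u(t),\dot u(t),D^qu(t)\big)\,dt. \tag{3}$$

An **itinerary with gaps at least $L$** is a sequence $(u_j,t_j)_{j\in J}$, indexed by an interval $J\subset\mathbb Z$, such that

$$u_j\in\mathcal U,\qquad u_j(+\infty)=u_{j+1}(-\infty),\qquad t_{j+1}-t_j\ge L.$$

Write $v_j=u_j(\cdot-t_j)$ and $Z_j=\dot v_j$. The **profile** of the itinerary is

$$U=v_j+\sum_{k<j}\big(v_k-u_k(+\infty)\big)+\sum_{k>j}\big(v_k-u_k(-\infty)\big), \tag{4}$$

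which does not depend on $j$. A constant saddle is the profile of an empty itinerary.

Below, $C$ denotes constants independent of $\varepsilon$, $L$ and the itinerary. The symbol $\delta$ denotes the derivative with respect to $\mathbf t=(t_j)$ in any direction $(s_j)$ with $\sup|s_j|\le1$. For example, $\delta U=-\sum s_jZ_j$.

**Theorem 1.** *Suppose that each $M_u$ has a simple zero $\tau_u$. There are $\rho,C_0,\varepsilon_0>0$ with the following properties for $0<\varepsilon<\varepsilon_0$ and $L\ge\ell+C_0$.*

*(a) For each itinerary with gaps at least $L$ and $t_j\in\tau_{u_j}+T\mathbb Z$, Eq. (1) has exactly one solution $x$ with $\|x-U\|_2\le\rho$. It satisfies*

$$\|x-U\|_2\le C\big(\varepsilon+e^{-\lambda L}/\varepsilon+L^{-q}\big).$$

*(b) If $\mathcal U$ contains a homoclinic orbit or a heteroclinic cycle, Eq. (1) has a horseshoe.*

*(c) If all $t_j\ge L$ in (a), the equation with $D_0^q$ in place of $D^q$ has a solution $\tilde x$ on $[0,\infty)$ that stays within $\rho$ of $U$. Moreover, $\tilde x(t)-x(t)\to0$ as $t\to+\infty$.*

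*Proof.* (a) Allow each $t_j$ to move by at most $1$. By Lemma A3, solutions near the profile correspond to zeros of the functions

$$B_j(\mathbf t)=\langle G(U),Z_j\rangle+R_j,\qquad |R_j|+|\delta R_j|\le C(\varepsilon+e^{-\lambda L}/\varepsilon).$$

The functions $r_j=U-v_j$ and $\delta r_j$ are bounded in $C_b^2$, and are $O(e^{-\lambda L/2})$ in $C^2$ on $|t-t_j|\le L/2$. By (B2), $D^qr_j$ and $D^q\delta r_j$ are $O(L^{-q})$ on $|t-t_j|\le L/4$. Outside this interval, $Z_j$ and $\delta Z_j$ have $L^1$ norm $O(e^{-\lambda L/4})$.

Since $\langle G(v_j),Z_j\rangle=M_{u_j}(t_j)$, it follows that

$$B_j=M_{u_j}(t_j)+e_j,\qquad |e_j|+|\delta e_j|\le C\big(\varepsilon+e^{-\lambda L}/\varepsilon+L^{-q}\big).$$

The last bound is as small as desired when $C_0$ is large and $\varepsilon_0$ is small. Lemma A4, with a fixed slope bound $\nu$, proves (a).

(b) Choose admissible times for one tour of the cycle inside $[L,NT-L]$, with $N$ a large integer. Given $a\in\{0,1\}^{\mathbb Z}$, perform the translated tour during $[kNT,(k+1)NT]$ if $a_k=1$, and remain at the initial saddle if $a_k=0$. Let $U_a$ be the profile and $x_a$ the solution from (a).

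Uniqueness shows that $S^Nx_a$ is the solution of the shifted sequence. For small $\rho$, distinct profiles are more than $2\rho$ apart, so $a\mapsto x_a$ is injective. If $a^m\to a$, then (B4) shows that every subsequence of $x_{a^m}$ has a further subsequence converging to a solution within $\rho$ of $U_a$. This solution must be $x_a$. Thus $a\mapsto x_a$ is a continuous injection of a compact space, and it is the required conjugacy.

(c) Set $D_0^qy(t)=0$ for $t\le0$. Lemmas A3 and A4 apply to the resulting equation with the same leading term, and give a solution $\tilde x$ on $\mathbb R$ with $\|\tilde x-U\|_2\le\rho$. Its restriction to $[0,\infty)$ solves the Caputo equation.

Take integers $k_m\to\infty$. A bounded time window admits only finitely many configurations of admissible passages. Hence, along a subsequence, $S^{k_m}U$ converges locally to an admissible profile. By (B3) and (B4), $S^{k_m}\tilde x$ and $S^{k_m}x$ have subsequential limits that solve Eq. (1) and lie within $\rho$ of this profile. These limits coincide by (a), which proves (c). ∎

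Part (c) complements the clarification in [8]. The terminal $-\infty$ gives the correct Melnikov function even when the equation itself is started at a finite time.

## 3 The chaos threshold of a fractional-order oscillator

### 3.1 Dynamics of the unperturbed system

Consider now

$$\ddot x+V'(x)=\varepsilon\big[F\cos\omega t-f(x,\dot x)-\gamma D^qx\big],\qquad 0\le F\le F_{\max}, \tag{5}$$

where $\omega>0$, $T=2\pi/\omega$, $V$ is even, and $f$ is smooth with $f(-x,-y)=-f(x,y)$. All constants will be uniform in $F$. Two geometries are treated.

- **Heteroclinic cycle.** Here $V<0$ on $(-A,A)$, $V(A)=V'(A)=0$ and $V''(A)=-\lambda^2$. The orbit $u$ increases from $-A$ to $A$, with $u(0)=0$.
- **Homoclinic figure-eight.** Here $V(0)=0$, $V''(0)=-\lambda^2$, $V<0$ on $(0,A)$ and $V(A)=0<V'(A)$. The orbit $u>0$ is homoclinic to $0$, with $\dot u(0)>0$.

Take $\mathcal U=\{u,-u\}$ and write $u_j=\sigma_ju$. The signs $\sigma_j$ must alternate in the first case and are arbitrary in the second. Define

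$$P(r)=\int_{\mathbb R}\dot u(t)\,D^qu(t+r)\,dt,\qquad be^{i\phi}=\int_{\mathbb R}\dot u\,e^{i\omega t}dt,\qquad d=\int_{\mathbb R}\dot u\,f(u,\dot u)\,dt+\gamma P(0).$$

Then

$$M_{\sigma u}(\tau)=\sigma bF\cos(\omega\tau+\phi)-d. \tag{6}$$

Assume $b>0$ and $d\ne0$. Simple zeros exist exactly when $F>F_M=|d|/b$.

### 3.2 Memory between successive passages

The Melnikov function contains only $P(0)$, the effect of a passage on itself. The effect of an earlier passage is given by $P(r)$ with $r$ large. Put

$$(p,\chi)=\begin{cases}\big(q,\ 4A^2/\Gamma(1-q)\big)&\text{in the heteroclinic case},\\[2pt] \big(q+2,\ -(\int_{\mathbb R} u\,dt)^2/\Gamma(-q-1)\big)&\text{in the homoclinic case}.\end{cases} \tag{7}$$

**Lemma 1.** *For every itinerary with gaps at least $L$, where $L$ is large,*

$$\langle G(U),Z_j\rangle=\sigma_jbF\cos(\omega t_j+\phi)-d+\gamma\chi Y_j+O(L^{-p-1}), \tag{8}$$

*where*

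$$Y_j=-\sum_{k<j}\sigma_j\sigma_k\,(t_j-t_k)^{-p}.$$

*Moreover, $\delta\big[\langle G(U),Z_j\rangle-\sigma_jbF\cos(\omega t_j+\phi)\big]=O(L^{-p-1})$.*

*Proof.* Let $y$ and all its derivatives decay exponentially, and let $m\ge0$ be an integer. As $r\to+\infty$,

$$\frac1{\Gamma(n-q)}\int_{-\infty}^r(r-s)^{n-q-1}y^{(m)}(s)\,ds=\frac{r^{n-q-1-m}}{\Gamma(n-q-m)}\int_{\mathbb R}y+O(r^{n-q-2-m}). \tag{9}$$

Indeed, the part $s>r/2$ is exponentially small. On the remaining part, integrate by parts $m$ times and expand the kernel at $s=0$.

By Fubini's theorem, $P(r)$ is the left side of Eq. (9) with

$$y(s)=\int\dot u(t)\dot u(t+s)\,dt,\qquad m=n-1.$$

In the heteroclinic case, $\int y=4A^2$. In the homoclinic case, one may instead take $y(s)=-\int u(t)u(t+s)\,dt$ and $m=n+1$. Differentiating $P$ raises $m$ by one. Hence

$$P(r)=\chi r^{-p}+O(r^{-p-1}),\qquad P'(r)=O(r^{-p-1})\qquad(r\to+\infty).$$

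Both $P$ and $P'$ decay exponentially as $r\to-\infty$.

For a finite itinerary, linearity gives

$$\langle D^qU,Z_j\rangle=\sum_k\sigma_j\sigma_kP(t_j-t_k),\qquad \delta\langle D^qU,Z_j\rangle=\sum_k\sigma_j\sigma_kP'(t_j-t_k)(s_j-s_k).$$

These identities extend to infinite itineraries by truncation and (B4). If $p<1$, the first series and $Y_j$ converge conditionally, because the signs alternate. All error terms are absolutely summable, since $|t_j-t_k|\ge|j-k|L$.

Finally, by Eq. (A1), replacing $U$ by $v_j$ in the term containing $f$ changes that term and its variation by $O(Le^{-\lambda L})$. ∎

The next step is to find the largest average effect of memory over all signs and all spacings. Let $\zeta$ be the Riemann zeta function and let

$$\eta(p)=\sum_{k\ge1}(-1)^{k-1}k^{-p}$$

be the Dirichlet eta function. Writing a power law as a superposition of exponentials is a familiar device for long-range Ising chains [14]. Here it gives a one-step inequality that also handles unequal gaps.

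**Lemma 2.** *For any $N$ consecutive indices of an itinerary with gaps at least $L$,*

$$\sum_jY_j\le\big(N\eta(p)+C\big)L^{-p}.$$

*Furthermore, $Y_j\ge0$ in the heteroclinic case, and $Y_j\ge-\zeta(p)L^{-p}$ in the homoclinic case.*

*Proof.* The lower bounds follow from the alternating series test and the triangle inequality, respectively. For $s>0$, put

$$z=e^{-sL},\qquad y_*=\frac z{1+z},\qquad y_j=-\sum_{k<j}\sigma_j\sigma_ke^{-s(t_j-t_k)}.$$

In the heteroclinic case, all partial sums of $y_j$ lie in $[0,z]$. In the homoclinic case, they are bounded by $z/(1-z)$, and $p>2$. Dominated convergence therefore gives

$$Y_j=\frac1{\Gamma(p)}\int_0^\infty s^{p-1}y_j\,ds,\qquad \frac1{\Gamma(p)}\int_0^\infty s^{p-1}y_*\,ds=\eta(p)L^{-p}.$$

The recurrence $y_{j+1}=-\sigma_j\sigma_{j+1}e^{-s(t_{j+1}-t_j)}(1-y_j)$ implies

$$y_j^2-y_{j+1}^2\ \ge\ y_j^2-z^2(1-y_j)^2=2z(y_j-y_*)+(1-z^2)(y_j-y_*)^2.$$

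If $j$ is the last index of $J$, this holds with $y_{j+1}=0$. Summing from the first chosen index $i$ gives

$$\sum_jy_j\le Ny_*+\frac{y_i^2}{2z}.$$

The last term is at most $z/2$ in the heteroclinic case, and at most $z/[2(1-z)^2]$ in the homoclinic case. In either case, its integral against $s^{p-1}$ is $O(L^{-p})$. ∎

### 3.3 Chaos threshold of the perturbed system

Fix $A'>A$ such that $V\ne0$ on $(A,A']$. The **separatrix layer** consists of the solutions satisfying

$$|x(t)|\le A',\qquad |H(x(t),\dot x(t))|\le\varepsilon\ell\qquad\text{for all }t. \tag{10}$$

It is slightly wider than the $O(\varepsilon)$ energy band in which separatrices split. A **passage of sign $\sigma$** is a time at which $x=\sigma u(0)$ and $\sigma\dot x>0$. Define

$$\kappa=\begin{cases}|\gamma\chi|\,\eta(p)&\text{if }\gamma\chi d>0,\\ 0&\text{if }\gamma\chi d\le0\text{, heteroclinic case},\\ |\gamma\chi|\,\zeta(p)&\text{if }\gamma\chi d\le0\text{, homoclinic case},\end{cases}\qquad F_\varepsilon=F_M-\frac\kappa b\,\ell^{-p}. \tag{11}$$

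**Theorem 2.** *There is $C_*>0$ such that, for all sufficiently small $\varepsilon>0$, the following statements hold for Eq. (5).*

*(a) If $F\ge F_\varepsilon+C_*\ell^{-p-1}\ln\ell$, the separatrix layer contains a horseshoe.*

*(b) If $F\le F_\varepsilon-C_*\ell^{-p-1}\ln\ell$, every solution in the layer has at most $\ell^{p+2}$ passages. As $t\to\pm\infty$, it converges to the unique $T$-periodic solution near a saddle. In particular, the layer contains no horseshoe.*

*Proof of (a).* If $\kappa>0$ and $\gamma\chi d<0$, take $\sigma_j=1$, $y=-\zeta(p)$ and $L_*\in T\mathbb Z$. Otherwise take $\sigma_j=(-1)^j$, $y=\eta(p)$ and $L_*\in T/2+T\mathbb Z$. Choose the least such $L_*$ satisfying

$$L_*-T-2\ \ge\ \begin{cases}\ell+(p+1)\lambda^{-1}\ln\ell,&\kappa>0,\\ \ell^{1+1/p},&\kappa=0.\end{cases}$$

Put $L=L_*-T-2$ and $d_*=d-\gamma\chi yL_*^{-p}$. In both cases,

$$e^{-\lambda L}/\varepsilon\le\ell^{-p-1},\qquad |d_*|=bF_\varepsilon+O(\ell^{-p-1}\ln\ell).$$

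For large $C_*$, there is therefore a time $\tau$ such that

$$bF\cos(\omega\tau+\phi)=d_*,\qquad \omega bF|\sin(\omega\tau+\phi)|\ge\nu:=(\ell^{-p-1}\ln\ell)^{1/2}.$$

Given $a\in\{0,1\}^{\mathbb Z}$, set

$$t^0_{2k}=\tau+2kL_*+a_kT,\qquad t^0_{2k+1}=\tau+(2k+1)L_*.$$

For $\|\mathbf t-\mathbf t^0\|\le1$ one has $t_j-t_{j-k}=kL_*+O(1)$, uniformly in $j$ and $k$. Hence $Y_j=yL_*^{-p}+O(L_*^{-p-1})$. Lemmas 1 and A3 give

$$B_j=m_j(t_j)+e_j,\qquad m_j(t)=\sigma_jbF\cos(\omega t+\phi)-d_*,\qquad |e_j|+|\delta e_j|\le C\ell^{-p-1}.$$

Each $m_j$ vanishes at $t_j^0$, with slope at least $\nu$ in absolute value. Since $\varepsilon+C\ell^{-p-1}=o(\nu^2)$, Lemma A4 gives exactly one solution $x_a$ within $\rho_1\nu$ of the profile of $\mathbf t^0$.

This solution is within $C\varepsilon$, in $C_b^2$, of a profile with gaps at least $L$. Lemma A1 then gives $|H|\le C\varepsilon$ along $x_a$, so $x_a$ lies in the layer.

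Distinct sequences $a$ give profiles separated by a fixed positive distance, because one passage is displaced by $T$. Translation by $2L_*\in T\mathbb Z$ shifts $a$ by one place. The argument of Theorem 1(b) now gives a horseshoe.

*Proof of (b).* Let $x$ lie in the layer, and put $h=\varepsilon\ell$.

*Step 1: $x$ is close to a profile.* Equation (10) bounds $x$ and $\dot x$. Equation (5) and (B1) give $\|x\|_2\le C+C\varepsilon\|x\|_2$, so $\|x\|_2\le C$. Along a sequence on which $|x|$ approaches its supremum, $\dot x$ tends to zero. Hence $|V(\|x\|_0)|\le h$, and $\|x\|_0\le A+o(1)$.

Consequently, every local limit of translates of such solutions, as $\varepsilon\to0$, is an unperturbed solution with $H=0$ and $|x|\le A$. It is a saddle or a translate of $\pm u$. A saddle has no passage, and $\pm u$ has exactly one, which is transversal. The passages of $x$ therefore form an itinerary whose infimal gap $L$ tends to infinity, uniformly over the layer.

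Let $U$ be its profile and $w=x-U$. Then $\|w\|_0\to0$ uniformly. To see this, centre the translates at arbitrary times. If the limit is a translate of $\pm u$, then $U$ has the same limit. If it is a saddle, all passages recede to infinity and $U$ tends to that saddle; in the heteroclinic case it is identified by the sign of $x$.

In the notation of Appendix A,

$$\mathcal Lw=\varepsilon G(x)-E-Q(w),\qquad w(t_j)=O(e^{-\lambda L}). \tag{12}$$

Apply Lemma A2 and absorb the term $\|Q(w)\|_0\le C\|w\|_0^2$. This gives

$$\|w\|_2\le C(\varepsilon+e^{-\lambda L}). \tag{13}$$

If there are fewer than two passages, read $e^{-\lambda L}=0$ and proceed to Step 4.

*Step 2: the gaps are long.* Choose a gap of length $L'\le L+1$, and let $x_s$ be its saddle. The two adjacent separatrices approach $x_s$ as $a_\pm e^{-\lambda|t|}+O(e^{-2\lambda|t|})$, with nonzero constants $a_\pm$ and corresponding expansions for their derivatives. At the midpoint of the gap, Eq. (13) gives

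$$x-x_s=(a_++a_-)e^{-\lambda L'/2}+O(\varepsilon+e^{-\lambda L}),$$

$$\dot x=\lambda(a_--a_+)e^{-\lambda L'/2}+O(\varepsilon+e^{-\lambda L}).$$

At that point, therefore,

$$H=-2\lambda^2a_+a_-e^{-\lambda L'}+O\big(e^{-3\lambda L/2}+\varepsilon e^{-\lambda L/2}+\varepsilon^2\big).$$

Since $|H|\le h$, it follows that $e^{-\lambda L}\le Ch$. From now on, replace $L$ by the resulting lower bound for the gaps:

$$L=\ell-\lambda^{-1}\ln\ell-C,\qquad e^{-\lambda L}+\|w\|_2\le Ch.$$

*Step 3: energy balance.* Multiplying Eq. (12) by $Z_j$, integrating, and using Lemma A1 gives

$$\varepsilon\langle G(U),Z_j\rangle=\langle E,Z_j\rangle+O(h^2\ell).$$

Let $I_j$ be the interval between the midpoints of the gaps adjacent to $t_j$. An endpoint is infinite if the corresponding neighbour is absent. Then $\|Z_j-\dot U\mathbf 1_{I_j}\|_{L^1}\le Ce^{-\lambda L/2}$. Since $\frac d{dt}H(U,\dot U)=E\dot U$,

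$$\langle E,Z_j\rangle=\big[H(U,\dot U)\big]_{I_j}+O(h^{3/2}).$$

The increments telescope, and $|H(U,\dot U)|\le Ch$. For any $N$ consecutive passages,

$$\Big|\sum_j\langle G(U),Z_j\rangle\Big|\le C\ell+CN\varepsilon^{1/2}\ell^{3/2}. \tag{14}$$

On the other hand, Lemmas 1 and 2 give, for large $C_*$,

$$\begin{aligned}-\operatorname{sgn}(d)\sum_j\langle G(U),Z_j\rangle&\ge N\big(|d|-bF-\kappa L^{-p}-CL^{-p-1}\big)-C\\&\ge\tfrac12NbC_*\ell^{-p-1}\ln\ell-C.\end{aligned} \tag{15}$$

Equations (14) and (15) force $N\le\ell^{p+2}$ for small $\varepsilon$.

*Step 4: convergence.* There are finitely many passages, so $U$ tends to a saddle in each time direction. By Eq. (13) and (B4), every limit of $S^kx$ as $k\to\pm\infty$ is a solution close to that saddle in $C_b^2$. Lemma A3 for the empty itinerary shows that this solution is unique, and hence $T$-periodic. The layer therefore contains at most two periodic solutions, whereas a horseshoe contains infinitely many. ∎

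### 3.4 The Duffing–Rayleigh systems

For $\alpha,\omega_0>0$, consider

$$\ddot x\pm(\omega_0^2x-\alpha x^3)=\varepsilon\big[F\cos\omega t-\mu(1-\beta\dot x^2)\dot x-\gamma D^qx\big]. \tag{16}$$

The upper sign gives the system of [8], and the lower sign gives the double-well system. Direct integration gives, in both cases,

$$d=\tfrac23\mu A^2\lambda-\tfrac4{35}\mu\beta A^4\lambda^3+\gamma P(0).$$

Let $b(\xi)$ be the modulus of the Fourier transform of $\dot u$. Parseval's identity and $\operatorname{Re}(i\xi)^{q-1}=|\xi|^{q-1}\sin(q\pi/2)$ yield

$$P(0)=\frac1\pi\sin\frac{q\pi}2\int_0^\infty\xi^{q-1}b(\xi)^2\,d\xi.$$

Use the expansions $\operatorname{csch}^2s=4\sum_{k\ge1}ke^{-2ks}$ and $\operatorname{sech}^2s=4\sum_{k\ge1}(-1)^{k-1}ke^{-2ks}$, and integrate term by term. The results are listed in Table 1, where

$$K_q=4A^2\lambda^q\pi^{-q-1}\Gamma(q+2)\sin\frac{q\pi}2.$$

**Table 1.** Constants for Eq. (16), valid for $q\in(0,2)\setminus\{1\}$.

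| | Softening (heteroclinic) | Double-well (homoclinic) |
|---|---|---|
| $A,\ \lambda$ | $\omega_0/\sqrt\alpha,\ \sqrt2\,\omega_0$ | $\omega_0\sqrt{2/\alpha},\ \omega_0$ |
| $u$, up to translation | $A\tanh(\lambda t/2)$ | $A\operatorname{sech}\lambda t$ |
| $b=b(\omega)$ | $\frac{2\pi A\omega}\lambda\operatorname{csch}\frac{\pi\omega}\lambda$ | $\frac{\pi A\omega}\lambda\operatorname{sech}\frac{\pi\omega}{2\lambda}$ |
| $P(0)$ | $2^{-q}K_q\,\zeta(q+1)$ | $K_q\,\eta(q+1)$ |
| $p,\ \chi$ | $q,\ \frac{4A^2}{\Gamma(1-q)}$ | $q+2,\ -\frac{\pi^2A^2}{\lambda^2\Gamma(-q-1)}$ |

For the softening system with $1<q<2$, the reflection formula for $\Gamma$ turns $-\gamma P(0)$ into the fractional term of Eq. (23) in [8]. The inequality $bF>d$ is their criterion (24). When $d<0$, it must be replaced by $bF>|d|$.

For $\gamma>0$, Theorem 2 has the following consequences.

- In the softening system with $1<q<2$ and $d>0$, one has $\kappa=0$. This includes the parameters used in [8]. Their criterion is thus proved to be asymptotically sharp in the layer.
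- In the softening system with $0<q<1$ and $d>0$, or with $1<q<2$ and $d<0$, a horseshoe exists below the Melnikov threshold. The shift has exact order $\ell^{-q}$.
- In the double-well system, a horseshoe exists below the Melnikov threshold for every non-integer $q\in(0,2)$ and either sign of $d$. The shift has exact order $\ell^{-q-2}$.

For example, in the softening system with $\mu=0$ and $q=1/2$,

$$\frac{F_\varepsilon}{F_M}=1-\frac{8\sqrt\pi\,\eta(1/2)}{3\,\zeta(3/2)}\,\frac1{\sqrt{\ln(1/\varepsilon)}}.$$

The coefficient is approximately $1.09$, independently of $\alpha$, $\omega_0$, $\omega$ and $\gamma$.

## 4 Conclusions

Simple zeros of the fractional Melnikov function have been shown to produce a horseshoe for homoclinic orbits and heteroclinic cycles, at every non-integer order in $(0,2)$. Every admissible forward itinerary is also realized by the Caputo equation started at a finite time.

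The existence of a zero is not necessary for chaos. Passages in the separatrix layer can be separated by times of order $\ln(1/\varepsilon)$, over which a power-law kernel retains a substantial memory. Optimizing this memory over all itineraries gives the threshold (11), with matching bounds in the two directions.

The results are asymptotic, and no explicit value of $\varepsilon_0$ is claimed. Theorem 2 leaves undecided an amplitude interval of width $O(\ell^{-p-1}\ln\ell)$, and it does not exclude chaos outside the layer (10).

## Appendix A

This appendix reduces Eq. (1) to equations for the passage times. Define

$$E=\ddot U+V'(U),\qquad \mathcal Lw=\ddot w+V''(U)w,\qquad Q(w)=V'(U+w)-V'(U)-V''(U)w.$$

Each separatrix approaches its limits at rate $O(e^{-\lambda|t|})$, together with all its derivatives. In particular, $\|U\|_3+\|\delta U\|_2\le C$.

**Lemma A1.** *For gaps at least $L\ge1$,*

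$$\|E\|_0+\|\delta E\|_0+\|H(U,\dot U)\|_0\le Ce^{-\lambda L},$$

$$\|\mathcal LZ_j\|_{L^1}+\|\delta(\mathcal LZ_j)\|_{L^1}+\sum_{k\ne j}|\langle Z_k,Z_j\rangle|\le CLe^{-\lambda L}.$$

*Also, $U(t_j)-u_j(0)$ and its variation are $O(e^{-\lambda L})$.*

*Proof.* The functions $r_j=U-v_j$ and $\delta r_j$, and their first two time derivatives, are bounded by $C\Phi_j$, where

$$\Phi_j(t)=\sum_{k<j}e^{-\lambda(t-t_k)_+}+\sum_{k>j}e^{-\lambda(t_k-t)_+}.$$

This proves the last assertion. Furthermore,

$$\sum_j\Phi_j(t)e^{-\lambda|t-t_j|}\le Ce^{-\lambda L},\qquad \int\Phi_j(t)e^{-\lambda|t-t_j|}dt\le CLe^{-\lambda L}. \tag{A1}$$

For the first bound, separate the pairs $(j,k)$ according to the positions of $t_j$ and $t_k$ relative to $t$. Each class contributes at most $\sum_{m\ge1}me^{-\lambda mL}$. For the second, a pair at distance $r$ contributes at most $C(1+r)e^{-\lambda r}$.

Now $\mathcal LZ_j=(V''(U)-V''(v_j))Z_j$. This function and its variation are bounded by $C\Phi_je^{-\lambda|t-t_j|}$, as is $\sum_{k\neq j}|Z_kZ_j|$. Together with $\delta E=-\sum s_j\mathcal LZ_j$, Eq. (A1) proves all the estimates except those for $E$ and $H$.

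On a gap $[t_j,t_{j+1}]$ with saddle $x_s$, the identity $E=V'(U)-\sum V'(v_k)$ gives

$$E=V'(v_j+v_{j+1}-x_s)-V'(v_j)-V'(v_{j+1})+O(e^{-\lambda L}).$$

The first three terms together are $O(|v_j-x_s||v_{j+1}-x_s|)=O(e^{-\lambda L})$. On a terminal half-line, use $U=v_j+O(e^{-\lambda L})$ instead.

Finally, $H(U,\dot U)=O(e^{-\lambda L})$ at each $t_j$. Its derivative is $E\dot U$, and $\int|\dot U|\le C$ over each gap or terminal half-line. ∎

**Lemma A2.** *For large $L$, any $h\in C_b^0$ and any bounded sequence $\mathbf a$, the problem*

$$\mathcal Lw+\sum_kc_kZ_k=h,\qquad w(t_j)=a_j$$

*has a unique solution with $w\in C_b^2$ and $\mathbf c$ bounded. It satisfies $\|w\|_2+\|\mathbf c\|\le C(\|h\|_0+\|\mathbf a\|)$.*

*Proof.* Test the equation with $Z_j$. By Lemma A1, the Gram matrix $\langle Z_k,Z_j\rangle$ is uniformly diagonally dominant. Hence

$$\|\mathbf c\|\le C\big(\|h\|_0+Le^{-\lambda L}\|w\|_0\big).$$

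The equation and interpolation bound $\|w\|_2$ by $C(\|w\|_0+\|h\|_0)$. It thus suffices to estimate $\|w\|_0$.

If the estimate failed, there would be a sequence with $L\to\infty$, $\|w\|_0=1$ and $\|h\|_0+\|\mathbf a\|\to0$. Then $\mathbf c\to0$. Choose points where $|w|\ge1/2$, and pass to a subsequence.

If their distance from the passage times tends to infinity, translation gives a nonzero bounded solution of $\ddot w+V''(x_s)w=0$ at a saddle $x_s$. This is impossible.

Otherwise, translation gives a nonzero bounded solution of $\ddot w+V''(u)w=0$ with $w(0)=0$. Its Wronskian with $\dot u$ is constant and tends to zero, so $w$ is a multiple of $\dot u$. This contradicts $\dot u(0)\ne0$. The estimate and uniqueness follow.

For finite $J$, choose a continuous $W>0$ with the same limits at $\pm\infty$ as $-V''(U)$. The operator of the lemma is a compact perturbation of the isomorphism $(w,\mathbf c)\mapsto(\ddot w-Ww,\mathbf c)$. Being injective, it is bijective. For infinite $J$, solve the problems for finite truncations and take a local limit using the uniform estimate. ∎

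**Lemma A3.** *There is $\rho_0>0$ such that, for small $\varepsilon$ and $e^{-\lambda L}\le\varepsilon$, the problem*

$$\ddot x+V'(x)+\sum_kc_kZ_k=\varepsilon G(x),\qquad x(t_j)=u_j(0) \tag{A2}$$

*has a unique solution $(x,\mathbf c)$ with $\|x-U\|_2\le\rho_0$ and $\mathbf c$ bounded. It satisfies $\|x-U\|_2\le C\varepsilon$. The function $x$ solves Eq. (1) exactly when all the numbers*

$$B_j:=\varepsilon^{-1}\sum_kc_k\langle Z_k,Z_j\rangle$$

*vanish. Moreover, $\mathbf B$ is a $C^1$ function of $\mathbf t$, and*

$$B_j=\langle G(U),Z_j\rangle+R_j,\qquad |R_j|+|\delta R_j|\le C(\varepsilon+e^{-\lambda L}/\varepsilon). \tag{A3}$$

*If all $t_j\ge L$, these conclusions also hold for the equation with $D_0^q$, while $G(U)$ in Eq. (A3) is still formed with $D^q$.*

*Proof.* With $x=U+w$, Eq. (A2) reads

$$\mathcal Lw+\sum_kc_kZ_k=\varepsilon G(U+w)-E-Q(w),\qquad w(t_j)=u_j(0)-U(t_j).$$

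By (B1), $G:C_b^2\to C_b^0$ is smooth, with derivatives bounded on bounded sets. The data are $O(\varepsilon)$ at $w=0$, and have Lipschitz constant $C(\varepsilon+\rho_0)$ on $\|w\|_2\le\rho_0$. Lemma A2 and the contraction principle give existence, uniqueness and $\|w\|_2+\|\mathbf c\|\le C\varepsilon$. Diagonal dominance shows that $\mathbf B=0$ exactly when $\mathbf c=0$.

The equations are $C^1$ in $(\mathbf t,w,\mathbf c)$. At fixed $(w,\mathbf c)$, their variation in $\mathbf t$ consists of

$$\delta E+\big(V''(U+w)-V''(U)\big)\delta U+\sum_kc_k\delta Z_k-\varepsilon G'(U+w)\delta U$$

and $\delta[U(t_j)]+\dot w(t_j)s_j$. Both are $O(\varepsilon)$. The implicit function theorem and Lemma A2 give $C^1$ dependence and $\|\delta w\|_2\le C\varepsilon$.

Testing with $Z_j$ gives

$$\varepsilon R_j=\varepsilon\langle G(U+w)-G(U),Z_j\rangle-\langle E+Q(w),Z_j\rangle-\langle w,\mathcal LZ_j\rangle.$$

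The three terms, and their variations, are respectively $O(\varepsilon^2)$, $O(e^{-\lambda L}+\varepsilon^2)$ and $O(\varepsilon Le^{-\lambda L})$. Since $\varepsilon Le^{-\lambda L}\le\varepsilon^2+Ce^{-\lambda L}$, Eq. (A3) follows.

The same proof applies to $D_0^q$. If all $t_j\ge L$, then $U^{(n)}(s)$ and $\delta U^{(n)}(s)$ are $O(e^{-\lambda L}e^{\lambda s})$ for $s\le0$. By (B3), changing the terminal changes $G(U)$ and its variation by $O(e^{-\lambda L})$, which is absorbed in $R_j$. ∎

**Lemma A4.** *Let $(u_j,t_j^0)$ have gaps at least $L+2$ and profile $U^0$, where $e^{-\lambda L}\le\varepsilon$. Suppose that $B_j=m_j(t_j)+e_j(\mathbf t)$ for $\|\mathbf t-\mathbf t^0\|\le1$, with*

$$m_j(t_j^0)=0,\qquad |m_j'(t_j^0)|\ge\nu,\qquad |m_j''|\le K,\qquad |e_j|+|\delta e_j|\le\theta,$$

*where $0<\nu\le1\le K$. There are $\rho_1,\rho_2>0$, independent of $\varepsilon,\nu,\theta$ and the itinerary, with the following property. If $\varepsilon+\theta\le\rho_2\nu^2$, exactly one solution satisfies $\|x-U^0\|_2\le\rho_1\nu$. It is within $C\varepsilon$, in $C_b^2$, of a profile with $\|\mathbf t-\mathbf t^0\|\le2\theta/\nu$.*

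*Proof.* On the ball of radius $r=\nu/(4K)$ about $\mathbf t^0$, consider the map

$$t_j\mapsto t_j-B_j(\mathbf t)/m_j'(t_j^0).$$

For small $\rho_2$, its Lipschitz constant is at most $Kr/\nu+\theta/\nu\le1/2$, and it moves the centre by at most $\theta/\nu\le r/2$. Hence $\mathbf B$ has exactly one zero in the ball, at distance at most $2\theta/\nu$ from $\mathbf t^0$. Lemma A3 gives a solution with

$$\|x-U^0\|_2\le C(\varepsilon+\theta/\nu)\le C\rho_2\nu.$$

Conversely, let $x$ be a solution with $\|x-U^0\|_2\le\rho_1\nu$. Since $\dot u_j(0)\ne0$, there are times $t_j$ with $x(t_j)=u_j(0)$ and $|t_j-t_j^0|\le C(\rho_1\nu+\varepsilon)$.

Choose $\rho_1$ small, and then $\rho_2$ much smaller. These times lie in the ball, and $x$ is within $\rho_0$ of their profile. Thus $(x,0)$ is the solution of Eq. (A2), and $\mathbf t$ is the unique zero of $\mathbf B$. ∎

## Appendix B

For $y\in C_b^2$, the integral defining $D^qy$ converges as an improper integral. Integrating by parts $n$ times gives the Marchaud form (see [15]):

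$$D^qy(t)=\frac1{\Gamma(-q)}\int_0^\infty\frac{y(t-s)-y(t)+(n-1)s\dot y(t)}{s^{q+1}}\,ds.$$

As above, $D_0^qy(t)=0$ for $t\le0$.

**(B1) Boundedness.** Both $D^q$ and $D_0^q$ are bounded operators from $C_b^2$ to $C_b^0$. Split Eq. (2) at $s=t-1$. The near part has an integrable kernel. One integration by parts bounds the far part by $C\|y^{(n-1)}\|_0$.

**(B2) Fading memory.** Splitting the Marchaud integral at $s=R\ge1$ gives

$$|D^qy(t)|\le C\|y\|_{C^2[t-R,t]}+CR^{-q}\|y\|_0.$$

**(B3) Change of terminal.** The difference $D^qy-D_0^qy$ is the part of Eq. (2) with $s\le\min(t,0)$. Integration by parts bounds it by $Ct^{n-q-1}\|y\|_2$ for $t\ge1$, so it tends to zero as $t\to+\infty$. If $|y^{(n)}(s)|\le\theta e^{\lambda s}$ for $s\le0$, direct integration bounds it by $C\theta$ for all $t$.

**(B4) Compactness.** If $y_m$ is bounded in $C_b^2$ and converges locally in $C^1$, dominated convergence in the Marchaud form shows that $D^qy_m$ converges locally uniformly to $D^q$ of the limit. By the Arzelà–Ascoli theorem and Eq. (1), a bounded sequence of solutions therefore has a subsequence converging locally in $C^2$ to a solution. The same holds if the equation is satisfied up to errors tending locally uniformly to zero.

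**(B5) Determination by the history.** Suppose that two solutions agree up to time $t_0$, and let $y$ be their difference. On $[t_0,t_0+s]$ with $s\le1$, Eqs. (1) and (2) give

$$\sup|\ddot y|\le C(s+s^{2-q})\sup|\ddot y|.$$

Hence $y=0$ there for small $s$. Iteration shows that the solutions agree for all time.
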